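# Σ-pure-injectivity and Brown representability without set-theoretic hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming that there are no measurable cardinals, Breaz proved that a module $M$ is Σ-pure-injective if and only if every direct sum $M^{(I)}$ lies in $\operatorname{Prod}(M)$. Šaroch showed that this can fail in the presence of large cardinals. We prove in ZFC, for all rings and modules, that $M$ is Σ-pure-injective if and only if the pure submodules of the powers $M^I$ that contain $M^{(I)}$ all lie in a single class $\operatorname{Prod}(X)$. It follows in ZFC that each of the following is equivalent to right pure-semisimplicity of $R$: the equality $\operatorname{Mod}R=\operatorname{Prod}(X)$ for some $X$; Brown representability for the dual of $\mathbf K(\operatorname{Mod}R)$; the existence of enough $\lambda$-pure-injectives for an uncountable regular $\lambda$. We also determine the exact cardinal at which Breaz's original equivalence fails, and answer a question of Šaroch.

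## 1. Introduction

Rings are unital and modules are right modules. We write $\operatorname{Add}(M)$ and $\operatorname{Prod}(M)$ for the classes of direct summands of direct sums and of direct products of copies of $M$. A cardinal is *ω-measurable* if it is greater than or equal to some measurable cardinal.

### Previous results

Consider the equivalence

$$\operatorname{Add}(M)\subseteq\operatorname{Prod}(M)\iff M\text{ is }\Sigma\text{-pure-injective}.\tag{$*$}$$

Breaz [B] proved $(*)$ assuming that there are no measurable cardinals. Under the same hypothesis he deduced that $\operatorname{Mod}R=\operatorname{Prod}(X)$ forces $R$ to be right pure-semisimple. Hence the homotopy category $\mathbf K(\operatorname{Mod}R)$ satisfies Brown representability exactly when its dual does. For $R=\mathbb Z$, the failure of both was already known in ZFC [MS].

Šaroch [S1] proved $(*)$ whenever $|M|$ is not ω-measurable. He obtained the statement about $\operatorname{Mod}R=\operatorname{Prod}(X)$ whenever $|X|$ is not ω-measurable. He also showed that $(*)$ fails for large free abelian groups if there is an $L_{\omega_1\omega}$-compact cardinal, and asked whether $(*)$ holds if there is none. Breaz and Rafiliu [BR] extended $(*)$ to locally finitely presented categories and compactly generated triangulated categories, again under non-measurability assumptions.

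In a related direction, Cortés-Izurdiaga and Šaroch [CS] proved the following, assuming that $0^\sharp$ does not exist: $\operatorname{Mod}R$ has enough $\lambda$-pure-injectives for an uncountable regular $\lambda$ only if $R$ is right pure-semisimple.

### New results

We work in ZFC. Call $N$ an *intermediate power* of $M$ if, for some set $I$, it is a pure submodule of $M^I$ containing $M^{(I)}$. The left side of $(*)$ concerns the smallest intermediate powers, $N=M^{(I)}$. Using all of them removes every restriction on cardinals.

**Theorem A.** *For any ring $R$ and any $R$-module $M$, the following are equivalent.*

1. *$M$ is Σ-pure-injective.*
2. *Every intermediate power of $M$ belongs to $\operatorname{Prod}(M)$.*
3. *There is a module $X$ such that every intermediate power of $M$ belongs to $\operatorname{Prod}(X)$.*
4. *There is an infinite regular cardinal $\lambda$ such that every intermediate power of $M$ has an $\aleph_1$-pure embedding into a $\lambda$-pure-injective module.*

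This removes the set-theoretic hypotheses from [B, Corollary 1.2], from [S1, Corollary 4.4], and from the theorem of [CS] just quoted.

**Corollary B.** *For any ring $R$, the following are equivalent.*

1. *$R$ is right pure-semisimple.*
2. *$\mathbf K(\operatorname{Mod}R)$ satisfies Brown representability.*
3. *$\mathbf K(\operatorname{Mod}R)^{\mathrm{op}}$ satisfies Brown representability.*
4. *$\operatorname{Mod}R=\operatorname{Add}(X)$ for some module $X$.*
5. *$\operatorname{Mod}R=\operatorname{Prod}(X)$ for some module $X$.*
6. *For some (equivalently, every) uncountable regular $\lambda$, every module has a $\lambda$-pure embedding into a $\lambda$-pure-injective module.*

We next give the exact range of validity of $(*)$ itself. Call a cardinal $\kappa$ *bounded* if the cardinals $|\kappa^I/U|$ have an upper bound, as $U$ ranges over all countably complete ultrafilters on all sets $I$. Let $\tau$ be the least cardinal that is not bounded, and put $\tau=\infty$ if there is none. Thus $\kappa$ is bounded exactly when $\kappa<\tau$. This cardinal also occurs in Goldberg's work on the Ultrapower Axiom [G].

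If $\kappa$ is not ω-measurable, all these ultrapowers have size $\kappa$, so $\kappa<\tau$.

**Theorem C.**

(a) *Suppose $\operatorname{Add}(M)\subseteq\operatorname{Prod}(X)$. Let $(\varphi_n)_{n<\omega}$ be a descending chain of pp-formulas with $\varphi_n(M)\ne\varphi_{n+1}(M)$ for all $n$. Then $\tau<\infty$, and*
$$|\varphi_n(X)/\varphi_{n+1}(X)|\ge\tau\quad\text{for all but finitely many }n.$$
*In particular, $(*)$ holds whenever $|M|<\tau$.*

(b) *The bound is sharp. If $k$ is a field and $R=k[t]$, then $R$ is not Σ-pure-injective, and $\operatorname{Add}(R)\subseteq\operatorname{Prod}(R)$ if and only if $|k|\ge\tau$.*

*Consequently, $(*)$ holds for all modules over all rings if and only if $\tau=\infty$.*

Šaroch observed the connection with large ultrapowers for free modules over slender rings of non-ω-measurable size [S1, end of §3]. Theorem C establishes it for arbitrary rings and modules, using his version of Chase's lemma. Together with known results in set theory, it gives the following.

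**Corollary D.**

(a) *If there is no inner model with a proper class of measurable cardinals, then $(*)$ holds for all modules over all rings, including modules of ω-measurable size.*

(b) *Suppose that ZFC is consistent with a strong cardinal together with a proper class of measurable cardinals. Then it is consistent that $(*)$ fails and there is no $L_{\omega_1\omega}$-compact cardinal.*

Part (b) answers Šaroch's question negatively. Part (a) shows that one measurable cardinal, the hypothesis proposed in [S1, Conjecture 3.6], has too little consistency strength to produce such a model. We do not determine the exact consistency strength between these two bounds.

The main new ingredient is the explicit module of Section 3. Adjoining twisted infinite sums in order to defeat homomorphisms is an idea familiar from Shelah's Black Box constructions; compare also the tree modules of [S2]. Here only the pigeonhole principle is needed.

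## 2. Preliminaries

All pp-formulas (positive primitive formulas) have one free variable. A pp-formula $\varphi$ defines a subgroup $\varphi(A)$ of each module $A$. These subgroups are preserved by homomorphisms and commute with direct sums and products. A chain $(\varphi_n)$ is *descending* if $\varphi_{n+1}(A)\subseteq\varphi_n(A)$ for all $n$ and $A$.

Let $\lambda$ be an infinite regular cardinal. A submodule $N\subseteq A$ is *$\lambda$-pure* if every system of fewer than $\lambda$ linear equations with parameters in $N$ that is solvable in $A$ is solvable in $N$. *Pure* means $\aleph_0$-pure. If $N$ is pure in $A$, then $\varphi(N)=N\cap\varphi(A)$.

A module $X$ is *$\lambda$-pure-injective* if it is injective relative to $\lambda$-pure embeddings. Equivalently, a system of linear equations with parameters in $X$ is solvable in $X$ whenever all its subsystems of size less than $\lambda$ are [CS, §4].

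We use the classical criterion of Gruson–Jensen and Zimmermann; see [H, Theorem 6].

**Fact 2.1.** *A module is Σ-pure-injective if and only if it has the descending chain condition on pp-definable subgroups.*

This chain condition passes to powers and to pure submodules. So if $M$ is Σ-pure-injective, every pure submodule of $M^I$ is pure-injective, and hence is a direct summand of $M^I$. In particular, the implication $\Leftarrow$ in $(*)$ always holds.

If $M$ is not Σ-pure-injective, then by taking finite conjunctions we obtain a descending chain of pp-formulas that is strictly descending on $M$.

## 3. The test module

Throughout this section, $M$ is a module that is not Σ-pure-injective. Fix a descending chain $(\varphi_n)_{n<\omega}$ and elements
$$a_n\in\varphi_n(M)\setminus\varphi_{n+1}(M).$$

Let $(b_n)_{n<\omega}$ be a sequence in a module $A$. An element $y\in A$ is *a sum* of $(b_n)$ if
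$$y-\sum_{n<k}b_n\in\varphi_k(A)\qquad\text{for all }k<\omega .$$
The sequence is *summable in $A$* if it has a sum in $A$. Sums need not be unique. The following facts are immediate from the definition.

* **(S1)** Summability of $(b_n)$ is expressed by the solvability of a countable system of linear equations involving the $b_n$. The unknowns are $y$ and the quantified variables of the formulas $\varphi_k$.
* **(S2)** The summable sequences form a subgroup of $A^\omega$, and homomorphisms preserve summability.
* **(S3)** A sequence in a direct product is summable if its projection to every factor is summable.

### Construction

Let $\theta$ be an infinite cardinal and let $I=(\omega\times\theta)\sqcup\omega$. Write the elements of $M^I$ as pairs $(x,w)$, where $x=(x_{n\alpha})_{n<\omega,\,\alpha<\theta}$ is a matrix and $w=(w_n)_{n<\omega}$ is one additional column.

Define $N=N_\theta(M)$ to be the set of pairs $(x,w)$ for which there are a finite set $S\subseteq\theta$ and an integer $m$ such that:

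* **(N1)** every row $(x_{n\alpha})_{\alpha<\theta}$ has finite support;
* **(N2)** for every $\alpha\notin S$, the column $(x_{n\alpha})_{n<\omega}$ has finite support;
* **(N3)** $w_n=\sum_{\alpha\notin S}x_{n\alpha}$ for all $n\ge m$.

We call $(S,m)$ a *witness* for $(x,w)$.

**Lemma 3.1.** *$N$ is a pure submodule of $M^I$ containing $M^{(I)}$.*

*Proof.* Suppose that $(S,m)$ is a witness for $(x,w)$ and that $S'\supseteq S$ is finite. The columns indexed by $S'\setminus S$ have finite support, so $(S',m')$ is a witness for all sufficiently large $m'$. Thus any finitely many elements of $N$ have a common witness. The elements with a given witness form a submodule, so $N$ is a submodule. An element of $M^{(I)}$ has witness $(\varnothing,m)$ for large $m$.

For purity, consider a finite system
$$\sum_{t=1}^q z^t r_{ts}=b^s\qquad(s=1,\dots,p),$$
with $r_{ts}\in R$ and $b^s\in N$, that is solvable in $M^I$. At each coordinate of $I$ it gives a system that is solvable in $M$. Let $(S,m)$ be a common witness for $b^1,\dots,b^p$. We choose a solution in $M^q$ at each coordinate as follows.

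* At $(n,\alpha)$, choose any solution $\mathbf z_{n\alpha}$, taking $\mathbf z_{n\alpha}=0$ if all the $b^s$ vanish at $(n,\alpha)$.
* At a coordinate $n<m$ of the additional column, choose any solution.
* At a coordinate $n\ge m$ of the additional column, take $\sum_{\alpha\notin S}\mathbf z_{n\alpha}$. This sum is finite by (N1) for the $b^s$. It is a solution by (N3) for the $b^s$ and linearity.

These choices give a solution $z^1,\dots,z^q\in M^I$. The support of the matrix part of each $z^t$ lies in the union of the supports of the matrix parts of the $b^s$. Hence $z^t$ satisfies (N1) and (N2). It satisfies (N3) by construction. So each $z^t$ lies in $N$. ∎

Let $u_{n\alpha}\in N$ have entry $a_n$ at $(n,\alpha)$ and zeros elsewhere. Let $c_n\in N$ have entry $a_n$ at coordinate $n$ of the additional column and zeros elsewhere.

**Lemma 3.2.**

1. *For every $\alpha<\theta$, the sequence $(u_{n\alpha})_n$ is summable in $N$.*
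2. *For every injection $\eta:\omega\to\theta$, the sequence $(u_{n\eta(n)}+c_n)_n$ is summable in $N$.*
3. *The sequence $(c_n)_n$ is not summable in $N$.*

*Proof.* In (1) and (2) the terms have pairwise disjoint supports. Let $y\in M^I$ be their coordinatewise sum. In (1), $y$ has witness $(\{\alpha\},0)$. In (2), each row and each column of the matrix part of $y$ has at most one nonzero entry, and $y$ has witness $(\varnothing,0)$.

In both cases, subtracting the first $k$ terms from $y$ leaves an element of $N\cap\varphi_k(M)^I$. This group equals $\varphi_k(N)$ by Lemma 3.1. So $y$ is a sum.

For (3), suppose that $(x,w)\in N$ is a sum of $(c_n)$, with witness $(S,m)$. Then
$$(x,w)-(c_0+\dots+c_m)\in\varphi_{m+1}(M)^I .$$
Hence $x_{m\alpha}\in\varphi_{m+1}(M)$ for all $\alpha$, and $w_m-a_m\in\varphi_{m+1}(M)$. By (N3), $w_m$ is a finite sum of entries $x_{m\alpha}$. It follows that $a_m\in\varphi_{m+1}(M)$, a contradiction. ∎

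### Homomorphisms out of the test module

**Lemma 3.3.** *Let $X$ be a module and $\Theta$ an infinite set with $|\Theta|>|X|^{\aleph_0}$. Suppose that elements $d_n,v_{n\alpha}\in X$, for $n<\omega$ and $\alpha\in\Theta$, satisfy:*

* *$(\mathrm A_\alpha)$ for each $\alpha\in\Theta$, the sequence $(v_{n\alpha})_n$ is summable;*
* *$(\mathrm B_\eta)$ for each injection $\eta:\omega\to\Theta$, the sequence $(v_{n\eta(n)}+d_n)_n$ is summable.*

*Then $(d_n)_n$ is summable.*

*Proof.* The map $\Theta\to X^\omega$ given by $\alpha\mapsto(v_{n\alpha})_n$ has an infinite fibre. Choose an injection $\eta$ of $\omega$ into this fibre and put $\alpha=\eta(0)$. Then $v_{n\eta(n)}=v_{n\alpha}$ for all $n$. So $(d_n)$ is the difference of the summable sequences in $(\mathrm B_\eta)$ and $(\mathrm A_\alpha)$. ∎

**Proposition 3.4.** *Let $h:N_\theta(M)\to X$ be a homomorphism. Suppose that either*

(a) *$|X|^{\aleph_0}<\theta$, or*

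(b) *$X$ is $\lambda$-pure-injective for some infinite regular $\lambda\le\theta^+$.*

*Then $(h(c_n))_n$ is summable in $X$.*

*Proof.* Put $d_n=h(c_n)$.

(a) Apply Lemma 3.3 with $\Theta=\theta$ and $v_{n\alpha}=h(u_{n\alpha})$. Its hypotheses hold by Lemma 3.2 and (S2).

(b) Choose an infinite set $\Theta$ with $|\Theta|>|X|^{\aleph_0}$, and regard the $v_{n\alpha}$, for $n<\omega$ and $\alpha\in\Theta$, as unknowns. By (S1), each condition $(\mathrm A_\alpha)$ or $(\mathrm B_\eta)$ is expressed by a countable block of linear equations. We use separate auxiliary unknowns for each block. Let $\Omega$ be the union of all the blocks. It is a system with parameters $d_n\in X$.

A subsystem of $\Omega$ of size less than $\lambda$ is contained in a union of at most $\theta$ blocks. Each block involves only countably many indices from $\Theta$. So these blocks involve a set $\Theta_0\subseteq\Theta$ of size at most $\theta$. Choose an injection $e:\Theta_0\to\theta$ and set
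$$v_{n\alpha}=h(u_{n\,e(\alpha)})\qquad(\alpha\in\Theta_0).$$
If $\eta:\omega\to\Theta_0$ is injective, so is $e\circ\eta$. By Lemma 3.2(1),(2) and (S2), this assignment extends to a solution of each of the chosen blocks. Their auxiliary unknowns are disjoint, so it extends to a simultaneous solution.

Since $X$ is $\lambda$-pure-injective, the whole system $\Omega$ has a solution in $X$. Lemma 3.3 now shows that $(d_n)$ is summable. ∎

## 4. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Suppose (1) holds. By the remarks after Fact 2.1, every intermediate power of $M$ is pure-injective and is a summand of a power of $M$. This gives (2). It also gives (4), using identity maps as the embeddings. The implication (2)⇒(3) is trivial.

Now suppose that $M$ is not Σ-pure-injective. We show that (3) and (4) both fail.

Given $X$, choose an infinite cardinal $\theta>|X|^{\aleph_0}$. The module $N=N_\theta(M)$ is an intermediate power of $M$ by Lemma 3.1. Suppose that $h:N\to X^J$ has a retraction $r$. By Proposition 3.4(a) and (S3), the sequence $(h(c_n))$ is summable in $X^J$. Applying $r$ shows that $(c_n)$ is summable in $N$, contrary to Lemma 3.2(3). Thus $N\notin\operatorname{Prod}(X)$, and (3) fails.

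Given $\lambda$, let $N=N_\lambda(M)$. Suppose that $h:N\to X$ is an $\aleph_1$-pure embedding with $X$ $\lambda$-pure-injective. By Proposition 3.4(b), the sequence $(h(c_n))$ is summable in $X$. By (S1) and $\aleph_1$-purity, $(c_n)$ is summable in $N$. This again contradicts Lemma 3.2(3), so (4) fails. ∎

The definition of $N_\theta(M)$ and Lemma 3.1 do not depend on the chain $(\varphi_n)$. The proof therefore gives a test using a single module: *for any infinite $\theta>|M|^{\aleph_0}$, the module $M$ is Σ-pure-injective if and only if $N_\theta(M)\in\operatorname{Prod}(M)$.*

*Proof of Corollary B.* The implications (1)⇔(2)⇔(4) and (1)⇒(3)⇒(5) are known theorems of ZFC. They follow from [St, Proposition 2.6 and Theorem 5.2] and [MS, Theorems 1 and 2], as recorded in the proof of [B, Corollary 1.2].

If (5) holds, then every module satisfies condition (3) of Theorem A. So every module is pure-injective, which is (1).

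If (6) holds for some uncountable regular $\lambda$, then every module satisfies condition (4) of Theorem A, because $\lambda$-pure embeddings are $\aleph_1$-pure. Again (1) follows.

Finally, under (1) every module is pure-injective, hence $\lambda$-pure-injective for every $\lambda$. This gives (6) for every $\lambda$. ∎

The same argument applies to any class of modules closed under products and pure submodules, such as a definable subcategory. If such a class is contained in some $\operatorname{Prod}(X)$, then all its members are Σ-pure-injective.

## 5. Proof of Theorem C

We use Šaroch's ultrafilter version of Chase's lemma [S1, Theorem 4.1], specialized to powers. Principal ultrafilters are allowed, and the list of ultrafilters may be empty.

**Fact 5.1.** *Let $(\varphi_n)$ be a descending chain of pp-formulas and let $f:X^I\to M^{(J)}$ be a homomorphism. There are $n_0<\omega$, a finite set $F\subseteq J$, and countably complete ultrafilters $U_1,\dots,U_r$ on $I$ with the following property. If $x\in\varphi_{n_0}(X)^I$ and $\{i:x_i=0\}$ belongs to every $U_s$, then*
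$$f(x)_j\in\bigcap_{n<\omega}\varphi_n(M)\qquad\text{for all }j\in J\setminus F.$$

*Proof of Theorem C.* (a) Put
$$Q_n=\varphi_n(X)/\varphi_{n+1}(X),\qquad P_n=\varphi_n(M)/\varphi_{n+1}(M)\ne0 .$$
Suppose that the set $T=\{n:|Q_n|\text{ is bounded}\}$ is infinite. Choose an infinite cardinal $\beta$ bounding the sizes of all countably complete ultrapowers of all the $Q_n$ with $n\in T$.

Let $J$ be a set with $|J|>\beta$. By hypothesis there is a split epimorphism $f:X^I\to M^{(J)}$. Take $n_0,F,U_1,\dots,U_r$ from Fact 5.1, and fix $n\in T$ with $n\ge n_0$.

Since $f$ splits, it maps $\varphi_n(X)^I$ onto $\varphi_n(M)^{(J)}$. It also maps $\varphi_{n+1}(X)^I$ into $\varphi_{n+1}(M)^{(J)}$. After discarding the coordinates in $F$, we obtain a surjective group homomorphism
$$g:Q_n^I\longrightarrow P_n^{(J\setminus F)}.$$

Let $q$ lie in the kernel of the natural map
$$\pi:Q_n^I\longrightarrow\prod_{s=1}^r Q_n^I/U_s .$$
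Lift $q$ to $x\in\varphi_n(X)^I$, taking $x_i=0$ whenever $q_i=0$. Fact 5.1 applies to $x$ and gives $g(q)=0$. Thus $g$ factors through the image of $\pi$, which has size at most $\beta$. But the image of $g$ has size at least $|J|>\beta$. This contradiction shows that $T$ is finite, which proves the first assertion.

Taking $X=M$ and using Fact 2.1, we obtain $(*)$ whenever $|M|<\tau$.

(b) The pp-definable subgroups $Rt^n$ of $R=k[t]$ form a strictly descending chain, so $R$ is not Σ-pure-injective. Each factor $Rt^n/Rt^{n+1}$ has size $|k|$. By (a), the inclusion $\operatorname{Add}(R)\subseteq\operatorname{Prod}(R)$ implies $|k|\ge\tau$.

Conversely, suppose $|k|\ge\tau$, and let $\nu>|k|$ be a cardinal. Choose a countably complete ultrafilter $U$ on a set $I$ such that the field $k^*=k^I/U$ has size at least $\nu$. Since $|k^*|>|k|$, we have $\dim_k k^*=|k^*|\ge\nu$.

By countable completeness, every $I$-indexed family of polynomials has bounded degree on some set in $U$. Hence
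$$R^I/U\cong k^*[t]\cong k^*\otimes_kR .$$
This is a free $R$-module of rank at least $\nu$. The epimorphism $R^I\to R^I/U$ therefore splits, and $R^{(\nu)}\in\operatorname{Prod}(R)$. As $\nu$ was arbitrarily large, $\operatorname{Add}(R)\subseteq\operatorname{Prod}(R)$.

Finally, if $\tau=\infty$, then (a) gives $(*)$ for every module. If $\tau<\infty$, then (b), applied to a field of size $\tau$, gives a counterexample of size exactly $\tau$. ∎

## 6. Proof of Corollary D

This section uses established results on inner models and large cardinals. Nothing in the preceding sections depends on them.

### Part (a)

Assume that there is no inner model with a proper class of measurable cardinals. Then the core model $K$ exists and is Mitchell's core model for sequences of measures [Mi]. We use the following standard property; see [Sc] for a more general theorem.

> If $j:V\to W$ is the ultrapower embedding by a countably complete ultrafilter, then $j\restriction K:K\to K^W$ is the map of an iterated ultrapower of $K$. Each step uses a normal measure of the current model, and direct limits are taken at limit stages.

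By our assumption, there is an infinite cardinal $\mu$ above all the measurable cardinals of $K$. Let $U$ be a countably complete ultrafilter, without loss of generality on an ordinal $\nu$. Let $j$ be its ultrapower embedding, and let $(K_\xi,i_{\xi\zeta})$ be the corresponding iteration of $K=K_0$.

*Claim.* Every element of $K_\xi$ belongs to $i_{0\xi}(Y)$ for some $Y\in K$ with $|Y|\le\mu$.

We argue by induction on $\xi$. For $\xi=0$, take a singleton. At a limit stage every element comes from an earlier model, so the claim persists.

An element $z$ of $K_{\xi+1}$ has the form $i_{\xi,\xi+1}(g)(\kappa_\xi)$, where $g\in K_\xi$ is a function and $\kappa_\xi$ is the critical point of this step. Since $\kappa_\xi$ is measurable in $K_\xi$,
$$\kappa_\xi<i_{0\xi}(\mu)\le i_{0,\xi+1}(\mu).$$
By induction, $g\in i_{0\xi}(Y)$ for some $Y\in K$ with $|Y|\le\mu$. Put
$$Y'=\{g'(\alpha):g'\in Y\text{ is a function and }\alpha\in\mu\cap\operatorname{dom}g'\}.$$
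Then $Y'\in K$ and $|Y'|\le\mu$, and $z\in i_{0,\xi+1}(Y')$ by elementarity. This proves the claim.

Apply the claim to the ordinal $[\mathrm{id}]_U\in K^W$. We get $[\mathrm{id}]_U\in j(Y)$ for some $Y$ with $|Y|\le\mu$, which means that $Y\cap\nu\in U$. Therefore $|\kappa^\nu/U|\le\kappa^\mu$ for every cardinal $\kappa$. Since $\mu$ does not depend on $U$, every cardinal is bounded. Theorem C now gives $(*)$. ∎

### Part (b)

A cardinal $\kappa$ is *strongly tall* if, for every ordinal $\delta$, there is a $\kappa$-complete ultrafilter $U$ on some set whose ultrapower embedding $j_U$ has critical point $\kappa$ and satisfies $j_U(\kappa)>\delta$. Consider the theories

* $\mathsf S$: ZFC + "there is a strongly tall cardinal";
* $\mathsf T$: ZFC + "there are a strong cardinal and a proper class of measurable cardinals".

We use two known results.

1. The theories $\mathsf S$ and $\mathsf T$ are equiconsistent (Apter and Gitik [AG]).
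2. The existence of an $L_{\omega_1\omega}$-compact cardinal, also called $\omega_1$-strongly compact, implies $\operatorname{Con}(\mathsf T)$. Indeed, $\square_\lambda$ fails for all $\lambda$ above such a cardinal [BM]. Its failure at a singular strong limit cardinal implies $\mathrm{AD}^{L(\mathbb R)}$ [Ste], and hence gives an inner model with a Woodin cardinal $\delta$. The rank-$\delta$ segment of that model satisfies $\mathsf T$.

Assume that $\mathsf T$ is consistent. Then $\mathsf S$ is consistent by (1). If $\mathsf S$ proved the existence of an $L_{\omega_1\omega}$-compact cardinal, then by (2) and (1) it would prove $\operatorname{Con}(\mathsf S)$. This would contradict Gödel's second incompleteness theorem. So $\mathsf S$ has a model with no $L_{\omega_1\omega}$-compact cardinal.

Work in this model, and let $\kappa$ be strongly tall. The ultrapower $\kappa^I/U$ has order type $j_U(\kappa)$, so $\kappa$ is not bounded. Thus $\tau\le\kappa$, and $(*)$ fails by Theorem C. ∎
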